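\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\xW}{\widehat{x}^{\rm WL}}
\newcommand{\xL}{\widehat{x}^{\rm LASSO}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{A tangent-line bound for the data-dependent weighted LASSO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A LASSO with data-dependent weights is a practical way to recover a sparse
signal from Poisson counts. Its analysis by Hunt, Reynaud-Bouret, Rivoirard,
Sansonnet and Willett rests on a deterministic oracle inequality. The usual
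proofs of such inequalities first confine the error to a cone-like set and
then solve a quadratic inequality. This paper gives a proof that (a) needs
neither step, (b) consists of a four-line lower bound on the objective and the
choice of one scalar, and (c) yields the full theorem, with explicit constants
and a weaker sparsity condition. The idea is to replace the squared prediction
error by a tangent line. The loss and the penalty then add up to the very
expression that the restricted eigenvalue condition controls.

\smallskip\noindent
Math Subject Classification: 62J07, 94A12
\end{abstract}

\section{Introduction}

Photon counts in an image and event counts along a genome are commonly modeled
as Poisson variables, whose variances depend on the signal to be estimated. A
LASSO with a single penalty level must then be tuned to the noisiest
coordinate. Hunt et al.\ \cite{H} proposed giving each coordinate its own
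weight, computed from the data. Their main theorem \cite[Proposition~1]{H}
turns two deterministic assumptions into an $\ell_2$ error bound for sparse and
compressible signals, and their rates for imaging and genomics are derived
from it.

The proof in \cite{H} adapts the standard scheme of \cite{BRT,NRWY}, which
estimates two norms of the error separately and then recombines them. This
paper shows that the separation is unnecessary. We bound the objective from
below, at every point, by an affine function of the distance to the true
signal, and we read off the theorem. The proof is self-contained.

\subsection{Problem formulation}

In the model of \cite{H}, one observes a nonnegative matrix $A$ and counts
$Y\sim\mathcal{P}(Ax^*)$. After recentering and rescaling, these become a
design $\tA\in\R^{n\times p}$ and a response $\tY\in\R^n$. The main theorem
does not depend on this construction. Accordingly, $\tA$, $\tY$ and the signal
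$x^*\in\R^p$ are arbitrary in what follows.

\subsection{Weighted LASSO estimator and earlier analyses}
\label{sec:prior}

Fix $\gamma>2$ and positive weights $d_1,\dots,d_p$, and let
\begin{equation}
F(x):=\|\tY-\tA x\|_2^2+\gamma\sum_{k=1}^p d_k|x_k|.
\end{equation}
\begin{description}
\item[Weighted LASSO estimator:] $\xW$ is any minimizer of $F$.
\item[Classical LASSO estimator:] $\xL$ is any minimizer of $F$ when all the
weights equal one number $d$.
\end{description}

Write $\Delta=\xW-x^*$. The argument in \cite[Appendix~A]{H} expands the basic
inequality $F(\xW)\le F(x^*)$ and continues in four steps:
\begin{enumerate}
\item discard $\|\tA\Delta\|_2^2$ to place $\Delta$ in a cone-like set, which
bounds $\|\Delta\|_1$;
\item return to the basic inequality to bound $\|\tA\Delta\|_2^2$;
\item substitute both bounds into the restricted eigenvalue condition, absorb
one term, and square;
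\item solve the resulting quadratic inequality for $\|\Delta\|_2$.
\end{enumerate}
The shortest earlier treatment we know of a bound of the same form is the
unweighted one in \cite[Theorem~7.19]{W}. It expands the basic inequality only
once, but it retains the $\ell_1$ estimate, the substitution and the quadratic
inequality. The cone step also appears in a recent formalization \cite{C}.
Zhang \cite{Z} refines that step to obtain sharp restricted isometry
thresholds, a different goal from ours.

Our proof replaces all four steps by the observation in
Section~\ref{sec:role}. Its ingredients are not new. Keeping the unused part
of the penalty is standard \cite{BRT}, and our estimate of the penalty
increment is the weighted form of a lemma of Burger, Flemming and Hofmann
\cite[Section~5]{BFH}. Loh and Wainwright \cite{LW} let the penalty absorb the
$\ell_1$ term of a curvature condition, with the help of a side constraint on
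$\|x\|_1$. Trading a norm for its square by means of a free parameter is
Young's inequality, which also links the scaled and square-root LASSO
\cite{SZ,BCW}. Finally, bounding a distance by an objective gap is the idea of
(approximate) sharpness in sparse recovery \cite{RBA,ACN}. Our contribution is
to linearize the loss \emph{before} estimating any norm of the error. We have
not seen the theorem proved in this way.

\subsection{The role of the tangent line}
\label{sec:role}

The increment $F(x^*+\Delta)-F(x^*)$ contains two favorable terms,
$\|\tA\Delta\|_2^2$ and $\lambda\|\Delta\|_1$, where
$\lambda=(\gamma-2)\min_k d_k$. The restricted eigenvalue condition says that
\[
\|\tA\Delta\|_2+\kappa_1\|\Delta\|_1\ge\kappa_2\|\Delta\|_2 .
\]
These expressions fail to match only because of the square. But a parabola
lies above its tangents: $u^2\ge 2tu-t^2$. So, whenever
$0\le 2t\kappa_1\le\lambda$,
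\[
\|\tA\Delta\|_2^2+\lambda\|\Delta\|_1
\;\ge\;2t\bigl(\|\tA\Delta\|_2+\kappa_1\|\Delta\|_1\bigr)-t^2
\;\ge\;2t\kappa_2\|\Delta\|_2-t^2 .
\]
This has three consequences:
\begin{enumerate}
\item[(i)] The bound holds for every $\Delta$, so the error need not be
localized.
\item[(ii)] The bound is linear in $\|\Delta\|_2$, so there is no quadratic
inequality to solve.
\item[(iii)] What remains is to minimize an expression $t+r/t$ over an
interval. The left endpoint, the interior minimum and the right endpoint
account for the three terms of the oracle inequality.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:bounds} states the bounds, including the theorem of \cite{H}
in its original form. Section~\ref{sec:case} shows that the linearization
loses nothing in the range of admissible sparsity levels.
Appendix~\ref{app:main} contains the whole proof of the main theorem, and
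Appendix~\ref{app:case} contains the construction for Section~\ref{sec:case}.

\subsection{Notation}

Let $D=\mathrm{diag}(d_1,\dots,d_p)$ and $\dmin=\min_k d_k$. For
$S\subseteq\{1,\dots,p\}$, the vector $z_S$ agrees with $z$ on $S$ and
vanishes elsewhere, and $\|d_S\|_2^2=\sum_{k\in S}d_k^2$.

\section{Theoretical performance bounds for the weighted LASSO}
\label{sec:bounds}

We work under the two assumptions of \cite{H}. The first is a restricted
eigenvalue condition in the form of \cite{RWY}, with constants
$\kappa_1,\kappa_2>0$. The second asks the weights to dominate the noise.

\medskip\noindent\textsc{Assumption RE.}\quad
$\|\tA x\|_2\ge\kappa_2\|x\|_2-\kappa_1\|x\|_1$ for every $x\in\R^p$.

\medskip\noindent\textsc{Assumption Weights.}\quad
$|(\tA^\top(\tY-\tA x^*))_k|\le d_k$ for every $k$.

\medskip\noindent
Given $S\subseteq\{1,\dots,p\}$, set
\begin{equation}\label{eq:abr}
a:=\frac{2\gamma\|d_S\|_2}{\kappa_2},\qquad
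b:=\frac{(\gamma-2)\dmin}{2\kappa_1},\qquad
r:=2\gamma\|Dx^*_{S^c}\|_1 .
\end{equation}

\begin{lemma}\label{lem:growth}
Let $\gamma>2$ and let Assumptions RE and Weights hold. For every $S$, every
$x\in\R^p$ and every $t\in[0,b]$,
\begin{equation}\label{eq:growth}
F(x)-F(x^*)\ge(2t-a)\,\kappa_2\|x-x^*\|_2-t^2-r .
\end{equation}
\end{lemma}

Choosing $t$ gives the error bound.

\begin{proposition}\label{prop:main}
Let $\gamma>2$ and let Assumptions RE and Weights hold. If
\begin{equation}\label{eq:cond}
\|d_S\|_2\le\dmin\,\frac{(\gamma-2)\kappa_2}{4\gamma\kappa_1},
\end{equation}
then every $x$ with $F(x)\le F(x^*)$, and in particular $x=\xW$, satisfies
\begin{equation}\label{eq:main}
\|x-x^*\|_2\le
\frac{2\gamma}{\kappa_2^2}\|d_S\|_2
+\frac{\sqrt{8\gamma}}{\kappa_2}\|Dx^*_{S^c}\|_1^{1/2}
+\frac{4\gamma}{\gamma-2}\,\frac{\kappa_1}{\kappa_2\dmin}\|Dx^*_{S^c}\|_1 .
\end{equation}
\end{proposition}

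Weakening the constants gives both parts of \cite[Proposition~1]{H}, with the
universal constant made explicit.

\begin{corollary}[The theorem of Hunt et al.]\label{cor:H}
Let $\gamma>2$, $\eps>0$ and $\rho_\gamma=\gamma(\gamma+2)/(\gamma-2)$, and let
Assumptions RE and Weights hold. If
$\|d_S\|_2\le\dmin(\kappa_2-\eps)/(\kappa_1\rho_\gamma)$, then
\[
\|\xW-x^*\|_2\le\sqrt8\left(
\frac{\rho_\gamma}{\eps^2}\|d_S\|_2
+\sqrt{\frac{\rho_\gamma}{\eps^2}}\,\|Dx^*_{S^c}\|_1^{1/2}
+\frac{\rho_\gamma\kappa_1}{\eps\dmin}\|Dx^*_{S^c}\|_1\right).
\]
When all weights equal $d$, and $s=|S|$ satisfies
$\sqrt s\le(\kappa_2-\eps)/(\kappa_1\rho_\gamma)$,
\[
\|\xL-x^*\|_2\le\sqrt8\left(
\frac{\rho_\gamma}{\eps^2}\,d\sqrt s
+\sqrt{\frac{\rho_\gamma d}{\eps^2}}\,\|x^*_{S^c}\|_1^{1/2}
+\frac{\rho_\gamma\kappa_1}{\eps}\|x^*_{S^c}\|_1\right).
\]
\end{corollary}

Note that Proposition~\ref{prop:main} has no slack parameter $\eps$, and that
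its first two coefficients stay bounded as $\gamma\downarrow2$. For example, if
$x^*$ is supported on a set $S$ satisfying \eqref{eq:cond}, then
\[
\|\xW-x^*\|_2\le\frac{2\gamma}{\kappa_2^2}\|d_S\|_2 .
\]
At the value $\gamma=2.01$ used in the simulations of \cite{H}, we have
$2\gamma=4.02$, whereas $\rho_\gamma\approx806$.

\section{Case study: designs near the sparsity threshold}
\label{sec:case}

One might suspect that replacing a parabola by a line narrows the range of
signals that can be handled. To test this, take unit weights and an $s$-sparse
$x^*$ with support $S$, so that $r=0$. Lemma~\ref{lem:growth} with $t=b$ gives
$\kappa_2\|\xW-x^*\|_2\le b^2/(2b-a)$ whenever $a<2b$, that is, whenever
\begin{equation}\label{eq:threshold}
\sqrt s<\frac{(\gamma-2)\kappa_2}{2\gamma\kappa_1}.
\end{equation}
The argument in the appendix of \cite{H} also reaches this range, although the
statement there does not. Beyond it, the two assumptions give no error bound
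that is uniform over $s$-sparse signals.

\begin{proposition}\label{prop:sharp}
Fix $\gamma>2$, $\kappa_1,\kappa_2>0$ and an integer $s\ge1$ with
$\sqrt s>(\gamma-2)\kappa_2/(2\gamma\kappa_1)$. There is a dimension $p$ and a
family of instances $(\tA,\tY,x^*)$, with $x^*\in\R^p$ being $s$-sparse, such
that Assumptions RE and Weights hold with unit weights and $\|\xW-x^*\|_2$ is
unbounded over the family.
\end{proposition}

This proposition plays no part in the proof of the main theorem.

\section{Discussion and Conclusions}

The oracle inequality for the weighted LASSO follows from a single lower bound
on the objective, in which each of the two assumptions is used once. The
earlier proofs were already elementary. What is gained is the removal of their
intermediate estimates, together with better constants.

Only the comparison $F(x)\le F(x^*)$ is needed. The bound therefore applies to
a minimizer over any set containing $x^*$, such as $\R_+^p$ in the Poisson
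model. If a solver guarantees only $F(x)\le F(x^*)+\delta$ with $\delta\ge0$,
the same proof applies with $r+\delta$ in place of $r$.

The argument is deterministic, so the weights and the set $S$ may depend on the
data. Showing that the two assumptions hold with high probability in a given
model is a separate task, carried out in \cite[Sections~3--5]{H} for Bernoulli
sensing and random convolution. We neither use nor reprove those results, and
they combine with Corollary~\ref{cor:H} unchanged.

\appendix

\section{Proofs of the bounds of Section~\ref{sec:bounds}}
\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
With $\Delta=x-x^*$,
\begin{align*}
F(x)-F(x^*)
&=\|\tA\Delta\|_2^2-2\langle\tA^\top(\tY-\tA x^*),\Delta\rangle
  +\gamma\sum_k d_k\bigl(|x_k^*+\Delta_k|-|x_k^*|\bigr)\\
&\ge\|\tA\Delta\|_2^2+(\gamma-2)\|D\Delta\|_1
  -2\gamma\|D\Delta_S\|_1-r\\
&\ge2t\|\tA\Delta\|_2-t^2+2t\kappa_1\|\Delta\|_1-a\kappa_2\|\Delta\|_2-r\\
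&\ge(2t-a)\,\kappa_2\|\Delta\|_2-t^2-r .
\end{align*}
The second line uses Assumption Weights and the triangle inequality:
$|x_k^*+\Delta_k|-|x_k^*|$ is at least $-|\Delta_k|$ for $k\in S$, and at least
$|\Delta_k|-2|x_k^*|$ for $k\notin S$. The third line uses the tangent bound
$u^2\ge2tu-t^2$, the inequality $(\gamma-2)\dmin\ge2t\kappa_1$ (which is
$t\le b$), and the Cauchy--Schwarz bound
$\|D\Delta_S\|_1\le\|d_S\|_2\|\Delta\|_2$. The last line is Assumption RE.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Condition \eqref{eq:cond} says that $a\le b$. For positive $t\in[a,b]$ we have
$2t-a\ge t$, so \eqref{eq:growth} and $F(x)\le F(x^*)$ give
\[
\kappa_2\|x-x^*\|_2\le t+r/t .
\]
If $a=r=0$, let $t\downarrow0$. Otherwise take $t=\min(a+\sqrt r,\,b)$, for
which $r/t\le\sqrt r+r/b$. In both cases
$\kappa_2\|x-x^*\|_2\le a+2\sqrt r+r/b$, which is \eqref{eq:main}.
\end{proof}

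\begin{proof}[Proof of Corollary~\ref{cor:H}]
The hypothesis forces $\eps\le\kappa_2$, and
$\rho_\gamma\ge\max\{\gamma,\,4\gamma/(\gamma-2)\}$. Hence \eqref{eq:cond}
holds, and each term of \eqref{eq:main} is at most the corresponding term of
the first bound. The second bound is the case $d_k=d$.
\end{proof}

\section{Construction for the case study of Section~\ref{sec:case}}
\label{app:case}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
As $h\uparrow s(\gamma+2)/(\gamma-2)$, the ratio $(s+h)/\sqrt s$ tends to
$2\gamma\sqrt s/(\gamma-2)>\kappa_2/\kappa_1$. We may therefore fix $h>0$, and
then a large integer $N$, such that
\[
g:=(\gamma+2)s-(\gamma-2)h>0,\qquad
\kappa_1(s+h)\ge\kappa_2\sqrt{s+h^2/N}.
\]
Let $n=p=s+N$ and $S=\{1,\dots,s\}$. Let $v$ equal $-1$ on $S$ and $h/N$
elsewhere, so that $\kappa_1\|v\|_1\ge\kappa_2\|v\|_2$. Let $P$ be the
orthogonal projection onto $\R v$, and put $L=\kappa_2+\kappa_1\sqrt p$. For
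$M>0$, define
\[
\tA=L(I-P)+\frac{P}{M\|v\|_2},\qquad
x^*=M\mathbf{1}_S,\qquad
\tY=\tA x^*+\tA^{-1}\sign(v).
\]
Since $\tA$ is symmetric, $\tA^\top(\tY-\tA x^*)=\sign(v)$, and Assumption
Weights holds with unit weights. Assumption RE holds because, for
$x=\alpha v+w$ with $w\perp v$,
\[
\kappa_2\|x\|_2-\kappa_1\|x\|_1
\le|\alpha|\bigl(\kappa_2\|v\|_2-\kappa_1\|v\|_1\bigr)+L\|w\|_2
\le L\|w\|_2\le\|\tA x\|_2 .
\]
Expanding the square gives
\[
F(x^*+Mv)-F(x^*)=1-2M(s+h)+\gamma M(h-s)=1-Mg ,
\]
while $F(x^*+\Delta)-F(x^*)\ge-(\gamma+2)\|\Delta\|_1$ for every $\Delta$. Every
minimizer therefore satisfies $(\gamma+2)\sqrt p\,\|\xW-x^*\|_2\ge Mg-1$. Now
let $M\to\infty$.
\end{proof}

\end{document}
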